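\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof: }}{\mbox{\,$\blacksquare$}\par\medskip}

\newcommand{\bt}{{\boldsymbol{\tau}}}
\newcommand{\bd}{{\mathbf{d}}}
\newcommand{\bs}{{\mathbf{s}}}
\newcommand{\bx}{{\mathbf{x}}}
\newcommand{\bw}{{\mathbf{w}}}
\newcommand{\bn}{{\mathbf{n}}}
\newcommand{\ck}{{\mathcal{K}}}
\newcommand{\cd}{{\mathcal{D}}}
\newcommand{\Clin}{C_{\mathrm{lin}}}
\newcommand{\Dlin}{\mathcal{D}_{\mathrm{lin}}}

\allowdisplaybreaks

\begin{document}

\title{The Linear Capacity of Private Information Retrieval Under Asymmetric Traffic Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study private information retrieval (PIR) of one of $M$ messages from $N$ replicated databases when the $n$th database must supply a prescribed fraction $\tau_n$ of the download. Banawan and Ulukus gave upper and lower bounds on the capacity $C(\bt)$ which agree for $M\le 3$ and leave a gap for $M\ge 4$. We determine the capacity of linear schemes for all $M$, $N$ and $\bt$, over every finite field. It is the value of a linear program with $MN$ variables, whose corner points are given by an explicit recursion. The converse attaches a sequence of Krylov subspaces to each answer. The achievable scheme recombines short sums of side information into longer sums with an MDS code. For every $M\ge4$ and $N\ge3$, it attains the unrestricted capacity at traffic ratios where the earlier scheme does not, and for $M=4$ all of its corner points are optimal among all schemes. We also use the Zhang--Yeung inequality to derive a converse for arbitrary schemes. It shows that the Banawan--Ulukus upper bound is not the capacity function for any $M\ge4$ and $N\ge2$. Whether non-linear schemes can exceed the linear capacity remains open.
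\end{abstract}

\section{Introduction}
In private information retrieval (PIR), introduced by Chor et al.\ \cite{ChorPIR}, a user downloads one of $M$ messages from $N$ non-colluding databases with identical contents, and no single database may learn which message is wanted. The rate of a scheme is the message length divided by the total download. Sun and Jafar \cite{JafarPIR} proved that the largest possible rate is $(1+\frac1N+\cdots+\frac1{N^{M-1}})^{-1}$. Their scheme places the same load on every database.

Banawan and Ulukus \cite{BU} asked what happens when the loads must be unequal. In their model the $n$th database supplies a fraction $\tau_n$ of the download. They proved a piece-wise affine upper bound $\bar C(\bt)$ on the capacity $C(\bt)$, constructed schemes for $\binom{M+N-1}{M}$ corner points, and showed that the two bounds agree for $M=2$ and $M=3$. They also observed that the bounds differ already for $M=4$, $N=2$. There, the upper bound has a corner point with rate $\frac12$ at $\tau_2=\frac38$, which their scheme does not reach. Asymmetric traffic also arises in PIR through wiretap channels \cite{wiretap}, noisy PIR \cite{noisy} and timely PIR \cite{timely}; the last of these works with $M=2,3$, where $C(\bt)$ is known. To our knowledge, neither bound of \cite{BU} has been improved.

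In this paper, we show that both bounds can be improved, and we close the gap for linear schemes. We determine the linear capacity $\Clin(\bt)$ for all $M$, $N$ and $\bt$ (Theorem~\ref{thm:linear}). For $N=2$, the scheme of \cite{BU} turns out to be an optimal linear scheme (Corollary~\ref{cor:two}). For $N\ge3$ and $M\ge4$ it is not, and our scheme gives new exact values of the unrestricted capacity (Corollaries~\ref{cor:exact} and~\ref{cor:strict}). We then prove an upper bound for arbitrary schemes which lies strictly below $\bar C(\bt)$ at some $\bt$ for every $M\ge4$ and $N\ge2$ (Theorem~\ref{thm:ZY} and Corollary~\ref{cor:ZY}). In particular, no scheme achieves the corner point $(\frac38,\frac12)$ mentioned above.

Our scheme keeps the round structure of \cite{JafarPIR,BU}, and it borrows random invertible precoding and MDS-coded side information from PIR with colluding databases \cite{JafarColluding}. The new step lets a database that starts in a late round use the side information of \emph{all} earlier rounds. Linear programs have been used to optimize over sum-based schemes for multi-message PIR \cite{HWS}. The main difficulty here is to rule out linear schemes that are not sum-based. We do so with the controllability indices of linear systems theory \cite{Brunovsky}, which assign a ``number of $k$-sums'' to an arbitrary linear answer. Our converse for arbitrary schemes uses the non-Shannon inequality of Zhang and Yeung \cite{ZY}. A related technique was used by Tian \cite{TianStorage} to bound the storage cost of PIR.

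\section{System Model}
We use the model of \cite{BU}. Fix $M\ge2$ and $N\ge2$, and write $[N]=\{1,\dots,N\}$. Each database stores the messages $W_1,\dots,W_M$, which are independent and uniform over $\mathbb{F}_q^L$. Entropies are in $q$-ary units, and $W_S=(W_m)_{m\in S}$ for $S\subseteq[M]$.

To retrieve $W_\theta$, the user sends a query $Q_n^{[\theta]}$ to the $n$th database. The queries are jointly independent of the messages. The answer $A_n^{[\theta]}$ is a string of $t_n$ symbols, determined by $Q_n^{[\theta]}$ and $W_{1:M}$. The privacy and reliability constraints are
\begin{align}
(Q_n^{[\theta]},A_n^{[\theta]},W_{1:M})&\sim(Q_n^{[\theta']},A_n^{[\theta']},W_{1:M}),\qquad n\in[N],\ \theta,\theta'\in[M], \label{privacy}\\
H(W_\theta\mid Q_{1:N}^{[\theta]},A_{1:N}^{[\theta]})&=o(L),\qquad \theta\in[M]. \label{reliability}
\end{align}
By \eqref{privacy}, neither the distribution of a database's query nor the map from messages to answers specified by a given query depends on $\theta$. A scheme is \emph{linear} if this map is $\mathbb{F}_q$-linear for every query. The schemes in \cite{JafarPIR,BU} are linear.

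A download vector $\bd=(d_1,\dots,d_N)$ is achievable if there is a sequence of schemes with $L\to\infty$ and $\limsup t_n/L\le d_n$ for all $n$. Let $\cd$ be the set of achievable vectors, and let $\Dlin$ be the set achievable by linear schemes. Both sets are convex by time-sharing \cite[Lemma~3]{BU}. For a traffic ratio vector $\bt\ge0$ with $\sum_n\tau_n=1$, the capacity and the linear capacity are
\begin{align}
C(\bt)=\sup\{R:\bt/R\in\cd\},\qquad \Clin(\bt)=\sup\{R:\bt/R\in\Dlin\}.
\end{align}

The upper bound of \cite[Theorem~1]{BU} states that, for every $\bn=(n_1,\dots,n_{M-1})\in[N]^{M-1}$,
\begin{align}\label{BUbound}
C(\bt)\le \bar C_{\bn}(\bt)=\frac{1+\sum_{i=1}^{M-1}\frac{1}{n_1\cdots n_i}\sum_{n>n_i}\tau_n}{1+\sum_{i=1}^{M-1}\frac1{n_1\cdots n_i}}.
\end{align}
For $\tau_1\ge\cdots\ge\tau_N$, we write $\bar C(\bt)=\min_{\bn}\bar C_{\bn}(\bt)$. The bound \eqref{BUbound} does not need this ordering; we recall its proof in Section~\ref{sec:general}.

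\section{Main Results and Discussions}
Following \cite{JafarPIR,BU}, a \emph{$k$-sum} is a sum of $k$ non-zero linear forms, one from each of $k$ different messages. The set of these messages is its \emph{support}. Our schemes download $x_{n,k}$ sums from the $n$th database for every support of size $k$. For a non-negative array $\bx=(x_{n,k})_{n\in[N],k\in[M]}$, define
\begin{align}\label{counts}
t_n(\bx)=\sum_{k=1}^M\binom Mk x_{n,k},\qquad
L(\bx)=\sum_{n=1}^N\sum_{k=1}^M\binom{M-1}{k-1}x_{n,k},\qquad
\sigma_{n,k}=\sum_{n'\ne n}x_{n',k}.
\end{align}

The corner points are indexed by the set $\mathcal S$ of vectors $\bs\in\{0,1,\dots,M\}^N$ with exactly one zero entry. For $\bs\in\mathcal S$, define $\bx(\bs)$ by setting $x_{n,1}=1$ if $s_n=0$ and $x_{n,1}=0$ otherwise, and, for $j=1,\dots,M-1$,
\begin{align}\label{recursion}
x_{n,j+1}=
\begin{cases}
0, & j<s_n,\\[1mm]
\binom{M-2}{j-1}^{-1}\sum_{i=1}^{j}\binom{M-2}{i-1}\sigma_{n,i}, & j=s_n,\\[1mm]
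\sigma_{n,j}, & j>s_n.
\end{cases}
\end{align}
Thus the $n$th database starts with $(s_n+1)$-sums, and is idle if $s_n=M$. Let $\bd(\bs)$ be the vector with entries $t_n(\bx(\bs))/L(\bx(\bs))$, and let $\bt(\bs)$ be $\bd(\bs)$ normalized to have sum $1$.

Our first result determines the linear capacity.

\begin{theorem}[Linear capacity]\label{thm:linear}
For all $M,N\ge2$ and every finite field,
\begin{align}\label{region}
\Dlin=\operatorname{conv}\{\bd(\bs):\bs\in\mathcal S\}+\mathbb{R}_+^N.
\end{align}
Moreover, for every $\bt$, the linear capacity $\Clin(\bt)$ is the maximum of $L(\bx)$ over all $\bx\ge0$ such that $t_n(\bx)\le\tau_n$ for $n\in[N]$ and
\begin{align}\label{LP}
\sum_{j=1}^{i}\binom{M-2}{j-1}\left(\sigma_{n,j}-x_{n,j+1}\right)\ge0,\qquad n\in[N],\ i\in[M-1].
\end{align}
\end{theorem}

The converse is in Section~\ref{sec:linear}, the scheme is in Section~\ref{sec:achievability}, and Section~\ref{sec:match} shows that they match.

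\begin{remark}\label{rem:BU}
In our notation, the corner schemes of \cite[Theorem~2]{BU} follow \eqref{recursion} with only the terms $i\in\{1,j\}$ kept in the middle case, and with several zero entries allowed in $\bs$. A database that starts with $(j+1)$-sums therefore ignores the side information of rounds $2,\dots,j-1$. Such rounds exist only when $M\ge4$.
\end{remark}

\begin{remark}
The converse also covers zero-error schemes with arbitrary answer functions and a linear decoder. Write each answer symbol as a reduced polynomial in the message symbols and keep its homogeneous part of degree one. This gives a linear scheme with the same queries and answer lengths, and the same decoder still outputs $W_\theta$.
\end{remark}

For $N=2$ and $\bs=(0,s_2)$, we have $\sigma_{2,i}=x_{1,i}=x_{2,i-1}=0$ for $2\le i\le s_2$. The additional terms in \eqref{recursion} then vanish, which gives the following corollary.

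\begin{corollary}[$N=2$ databases]\label{cor:two}
For $N=2$ and all $M$ and $\bt$, time-sharing among the corner schemes of \cite{BU}, with the databases in either order, is optimal among linear schemes.
\end{corollary}

The next two corollaries concern arbitrary schemes. They are proved in Section~\ref{sec:exact}.

\begin{corollary}[Exact capacity]\label{cor:exact}
Let $M\ge4$ and $1\le N_1\le N_2\le N$. Consider the vectors $\bs\in\mathcal S$ with
\begin{align}\label{family}
s_n\in
\begin{cases}
\{0,1\}, & n\le N_1,\\
\{M-2,M-1\}, & N_1<n\le N_2,\\
\{M-1,M\}, & n>N_2.
\end{cases}
\end{align}
For every $\bt$ in the convex hull of the corresponding vectors $\bt(\bs)$,
\begin{align}
C(\bt)=\Clin(\bt)=\bar C_{(N_1,\dots,N_1,N_2)}(\bt).
\end{align}
In particular, for $M=4$ and any $N$, every corner point in Theorem~\ref{thm:linear} is optimal among all schemes.
\end{corollary}

\begin{corollary}[Strict improvement of the lower bound]\label{cor:strict}
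Let $M\ge4$ and $N\ge3$, and let $\bt^*$ be proportional to $(2^{M-1},2^{M-1}-1,2^{M-2},0,\dots,0)$. Then
\begin{align}
C(\bt^*)=\frac{3\cdot2^{M-2}}{5\cdot2^{M-2}-1},
\end{align}
and time-sharing among the corner schemes of \cite{BU} gives a strictly smaller rate at $\bt^*$.
\end{corollary}

Our second result is an upper bound that does not assume linearity.

\begin{theorem}[Upper bound for arbitrary schemes]\label{thm:ZY}
Let $M\ge4$, $N\ge2$ and $2\le j\le M-2$, and put $\Delta_j=13(M-j)+17-2^{4-j}$. Then
\begin{align}\label{ZYbound}
C(\bt)\le\frac{13\tau_1+\left(13(M-j)+4\right)\tau_2+(\Delta_j+3)\sum_{n\ge3}\tau_n}{\Delta_j}.
\end{align}
\end{theorem}

\begin{corollary}[Strict improvement of the upper bound]\label{cor:ZY}
In the setting of Theorem~\ref{thm:ZY}, let $\bt^{(j)}$ be proportional to $(2^j+M-j-1,\,2^j-1,\,0,\dots,0)$. Then
\begin{align}
C(\bt^{(j)})\le\left(1-\frac{2^{-j}}{\Delta_j}\right)\bar C(\bt^{(j)}).
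\end{align}
\end{corollary}

Both statements are proved in Section~\ref{sec:general}.

\begin{remark}
We do not prove that $C(\bt)=\Clin(\bt)$ for all $\bt$. For example, for $M=4$, $N=2$ and $\tau_2=\frac38$, our results give $\Clin=\frac{61}{124}\le C\le\frac{155}{312}<\frac12=\bar C$.
\end{remark}

\section{Converse Proofs}
\subsection{Linear Schemes}\label{sec:linear}
We identify a linear answer with the space of linear forms that it reveals. This is a subspace of $E=E_1\oplus\cdots\oplus E_M$, where $E_m$ is the space of linear forms in $W_m$. Extending the field changes no dimensions, so we may assume that it contains distinct elements $\alpha_1,\dots,\alpha_M$. Let $T:E\to E$ act on $E_m$ as multiplication by $\alpha_m$. For a subspace $V\subseteq E$, define the Krylov subspaces
\begin{align}
\ck_0(V)=0,\qquad \ck_j(V)=V+TV+\cdots+T^{j-1}V.
\end{align}
Put $r_j(V)=\dim\ck_j(V)$ and $r_j^\theta(V)=\dim\,(T-\alpha_\theta)\ck_j(V)$. Since $\ker(T-\alpha_\theta)=E_\theta$,
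\begin{align}\label{ranknullity}
r_j^\theta(V)=r_j(V)-\dim\left(\ck_j(V)\cap E_\theta\right).
\end{align}

For $j\ge1$, the operator $T$ induces a surjection $\ck_j/\ck_{j-1}\to\ck_{j+1}/\ck_j$. Hence $r_j$ is concave in $j$; this holds for any linear operator. Also $r_{M+1}=r_M$, because $\prod_m(T-\alpha_m)=0$. Therefore the numbers $z_k(V)=2r_k-r_{k-1}-r_{k+1}$, $k\in[M]$, are non-negative, and
\begin{align}\label{indices}
r_j(V)=\sum_{k=1}^M z_k(V)\min(k,j),\qquad \dim V=\sum_{k=1}^M z_k(V).
\end{align}
The number $z_k(V)$ counts the controllability indices of $(T,V)$ that equal $k$. If $V$ is spanned by sums whose constituent forms are linearly independent, then $z_k(V)$ is the number of $k$-sums. The next two lemmas show that, for general $V$, these numbers obey the same counting inequalities as actual sums.

\begin{lemma}[Single-database inequality]\label{lem:single}
For every subspace $V\subseteq E$ and $0\le j\le M-1$,
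\begin{align}
\sum_{\theta=1}^M r_j^\theta(V)\ge j\,r_{j+1}(V)+(M-1-j)\,r_j(V).
\end{align}
\end{lemma}

\begin{Proof}
Let $U=\bigoplus_\theta(\ck_j(V)\cap E_\theta)$ and $u=\dim U$. The space $U$ is $T$-invariant and is contained in $\ck_j(V)$. Thus $T$ acts on $E/U$, and the $j$th and $(j+1)$th Krylov subspaces of the image of $V$ have dimensions $r_j-u$ and $r_{j+1}-u$. The Krylov dimensions in $E/U$ form a concave sequence starting at $0$, so
\begin{align}
j(r_{j+1}-r_j)\le r_j-u.
\end{align}
By \eqref{ranknullity}, $\sum_\theta r_j^\theta=Mr_j-u\ge(M-1)r_j+j(r_{j+1}-r_j)$.
\end{Proof}

\begin{lemma}[Decoding inequality]\label{lem:decode}
Let $V=V_1+\cdots+V_N$. For every $\theta\in[M]$ and $j\ge0$,
\begin{align}
\sum_{n=1}^N\left(r_{j+1}(V_n)-r_j^\theta(V_n)\right)\ge\dim(V\cap E_\theta)+r_{j+1}^\theta(V)-r_j^\theta(V).
\end{align}
\end{lemma}

\begin{Proof}
We have $(T-\alpha_\theta)\ck_j(V_n)\subseteq\ck_{j+1}(V_n)$, and $\ck_i(V)=\sum_n\ck_i(V_n)$ for all $i$. Addition therefore defines a surjection
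\begin{align}
\bigoplus_{n=1}^N\frac{\ck_{j+1}(V_n)}{(T-\alpha_\theta)\ck_j(V_n)}\longrightarrow\frac{\ck_{j+1}(V)}{(T-\alpha_\theta)\ck_j(V)}.
\end{align}
So the left side of the claim is at least $r_{j+1}(V)-r_j^\theta(V)$. Finally, $V\subseteq\ck_{j+1}(V)$ and \eqref{ranknullity} give $r_{j+1}(V)\ge\dim(V\cap E_\theta)+r_{j+1}^\theta(V)$.
\end{Proof}

We now combine these lemmas with privacy. Here and below, a term with the factor $M-k$ is omitted when $k=M$.

\begin{lemma}[Weighted download bound]\label{lem:weighted}
Let $w_1,\dots,w_N\ge0$. Let $\phi_1,\dots,\phi_N$ be non-decreasing concave functions on $\{0,\dots,M-1\}$ with $\phi_n(0)=0$ and $\sum_n\phi_n(M-1)\le1$. Suppose that
\begin{align}\label{dual}
k\left(1-\phi_n(k-1)\right)+(M-k)\sum_{n'\ne n}\phi_{n'}(k)\le Mw_n,\qquad n\in[N],\ k\in[M].
\end{align}
Then $\sum_nw_nd_n\ge1$ for every $\bd\in\Dlin$.
\end{lemma}

\begin{Proof}
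Consider a linear scheme. Let $V_n^{[\theta]}$ be the random subspace revealed by $A_n^{[\theta]}$, and let $V^{[\theta]}=\sum_nV_n^{[\theta]}$. By \eqref{privacy}, the distribution of $V_n^{[\theta]}$ does not depend on $\theta$. Let $V_n$ have this distribution, and put $z_{n,k}=\mathbb{E}\,z_k(V_n)$. By \eqref{indices}, $\sum_kz_{n,k}\le t_n$. Define
\begin{align}
L'&=\frac1M\sum_\theta\mathbb{E}\dim(V^{[\theta]}\cap E_\theta),&
c(j)&=\frac1M\sum_\theta\mathbb{E}\,r_j^\theta(V^{[\theta]}),\\
\Theta&=\sum_{n,k}\frac kM z_{n,k},& p_k&=\frac{M-k}{M}\sum_nz_{n,k}.
\end{align}
The reliability constraint \eqref{reliability} gives $L'=L-o(L)$. The function $c$ is non-decreasing, and $c(0)=0$.

For $0\le j\le M-1$, we have the identity
\begin{align}
j\min(k,j+1)+(M-1-j)\min(k,j)=k\min(k-1,j)+(M-k)\min(k,j),
\end{align}
since both sides equal $(M-1)k$ for $k\le j$ and $Mj$ for $k>j$. Hence
\begin{align}
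c_n(j)&:=\sum_kz_{n,k}\left(\frac kM\min(k-1,j)+\frac{M-k}M\min(k,j)\right)\notag\\
&\le\frac1M\sum_\theta\mathbb{E}\,r_j^\theta(V_n)=\frac1M\sum_\theta\mathbb{E}\,r_j^\theta(V_n^{[\theta]})\le c(j),\label{cn}
\end{align}
where the three steps follow from Lemma~\ref{lem:single} with \eqref{indices}, from privacy, and from $V_n^{[\theta]}\subseteq V^{[\theta]}$.

Next, apply Lemma~\ref{lem:decode} to the spaces $V_n^{[\theta]}$ and average over the queries and over $\theta$. Using the first inequality in \eqref{cn}, we obtain
\begin{align}\label{increment}
L'+c(j+1)-c(j)\le\sum_n\left(\mathbb{E}\,r_{j+1}(V_n)-c_n(j)\right)=\Theta+\sum_{k>j}p_k,\qquad 0\le j\le M-1.
\end{align}
The equality holds because $z_{n,k}$ has coefficient $k/M$ for $k\le j$ and coefficient $1$ for $k>j$ on both sides. Since $p_M=0$, the case $j=M-1$ gives $\Theta\ge L'$. Summing the first $j$ instances of \eqref{increment} and using \eqref{cn} gives
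\begin{align}\label{summed}
c_n(j)\le j(\Theta-L')+\sum_kp_k\min(k,j),\qquad j\in[M-1].
\end{align}

Since $\phi_n$ is concave and non-decreasing with $\phi_n(0)=0$, we can write $\phi_n(k)=\sum_{j=1}^{M-1}\mu_{n,j}\min(k,j)$ with $\mu_{n,j}\ge0$. Multiply \eqref{summed} by $\mu_{n,j}$ and sum over $n$ and $j$. The coefficient of $\Theta-L'\ge0$ is $\sum_n\phi_n(M-1)\le1$, so
\begin{align}
\sum_{n,k}z_{n,k}\left(\frac kM\phi_n(k-1)+\frac{M-k}M\phi_n(k)\right)\le\Theta-L'+\sum_{k=1}^{M-1}p_k\sum_{n'}\phi_{n'}(k).
\end{align}
Substituting the definitions of $\Theta$ and $p_k$, and then applying \eqref{dual}, we get
\begin{align}
L'\le\sum_{n,k}z_{n,k}\left(\frac kM\left(1-\phi_n(k-1)\right)+\frac{M-k}M\sum_{n'\ne n}\phi_{n'}(k)\right)\le\sum_nw_nt_n.
\end{align}
Dividing by $L$ and letting $L\to\infty$ completes the proof.
\end{Proof}

\subsection{Arbitrary Schemes}\label{sec:general}
For $S\subseteq[M]$, let $H_S(\cdot)$ denote entropy conditioned on all queries and on the messages outside $S$, divided by $L$. Let $f_n(j)$ be the average of $H_S(A_n^{[\theta]})$ over all sets $S$ of size $j$. By \eqref{privacy}, it does not depend on $\theta$. With $d_n=t_n/L$, we have $f_n(0)=0$ and $f_n(j)\le d_n$.

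We first recall the argument of \cite{JafarPIR,BU} in a form that shows when it is tight. For $\theta\notin S$, reliability gives $H_{S\cup\{\theta\}}(A_{1:N}^{[\theta]})\ge1-o(1)+H_S(A_{1:N}^{[\theta]})$. Averaging and dropping the $o(1)$ term yields
\begin{align}\label{shannon}
\sum_nf_n(j+1)\ge1+\max_nf_n(j),\qquad0\le j\le M-1.
\end{align}
For $\bn\in[N]^{M-1}$, $i\in[M-1]$ and $j=M-i$, it follows that
\begin{align}\label{chain}
\sum_nf_n(j+1)\ge1+\frac1{n_i}\sum_{n\le n_i}f_n(j)\ge1+\frac1{n_i}\left(\sum_nf_n(j)-\sum_{n>n_i}d_n\right).
\end{align}
Start from $\sum_nd_n\ge\sum_nf_n(M)$, apply \eqref{chain} for $i=1,\dots,M-1$, and end with $\sum_nf_n(1)\ge1$. The result is \eqref{BUbound}. Equality holds exactly when each of these steps is an equality. In particular, equality requires
\begin{align}\label{equality}
f_1(M-i)=\cdots=f_{n_i}(M-i),\qquad f_n(M-i)=d_n\ \text{ for }n>n_i,\qquad i\in[M-1].
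\end{align}

To go beyond \eqref{BUbound}, we use the Zhang--Yeung inequality \cite{ZY}; see also \cite[Theorem~3]{DFZ}. It states that any discrete random variables $X,Y,Z,Z'$ with finite alphabets satisfy
\begin{align}\label{ZYineq}
I(X;Y)\le2I(X;Y|Z)+I(X;Y|Z')+I(Z;Z')+I(X;Z|Y)+I(Y;Z|X).
\end{align}
If $Z$ and $Z'$ are independent, expanding the mutual informations turns \eqref{ZYineq} into
\begin{align}
&2H(X)+2H(Y)+4H(X,Y|Z)+H(X,Y|Z')\notag\\
&\qquad\le3H(X,Y)+3H(X|Z)+3H(Y|Z)+H(X|Z')+H(Y|Z').\label{ZYentropy}
\end{align}

We apply this to the first two databases. By \eqref{reliability}, there is a number
\begin{align}\label{eta}
\eta=1-\sum_{n\ge3}d_n-o(1)
\end{align}
such that $H(W_\theta|Q_{1:N}^{[\theta]},A_{1:2}^{[\theta]})\le(1-\eta)L$ for all $\theta$. As the messages are independent,
\begin{align}\label{twodecode}
H_{S\cup\{\theta\}}(A_{1:2}^{[\theta]})\ge\eta+H_S(A_{1:2}^{[\theta]}),\qquad\theta\notin S.
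\end{align}
For $0\le i\le M-1$, let $h(i)$ be the average of $H_S(A_{1:2}^{[\theta]})$ over all pairs $(\theta,S)$ with $|S|=i$ and $\theta\notin S$. Then
\begin{align}\label{twoshannon}
f_1(i+1)+f_2(i+1)\ge\eta+h(i),\qquad h(i)\ge\max\{f_1(i),f_2(i)\}.
\end{align}

\begin{lemma}[Non-Shannon step]\label{lem:ZY}
For $2\le j\le M-2$,
\begin{align}\label{ZYstep}
4f_1(j+1)+8h(j-1)+8\eta\le17h(j)+3.
\end{align}
\end{lemma}

\begin{Proof}
By privacy, we can couple the retrievals of $W_1$ and $W_2$ so that they share the query to database 2. To do so, draw this query from its common distribution. Then draw $Q_1^{[1]}$ and $Q_1^{[2]}$ from their conditional distributions given it, independently of the messages. Let $A$ be the answer of database 2, and let $B_1,B_2$ be the answers of database 1 to these two queries.

Let $S=\{2,\dots,j+2\}$. Condition on the three queries and on the messages outside $S$, which include $W_1$. Apply \eqref{ZYentropy} with
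\begin{align}
X=(A,B_1),\qquad Y=B_2,\qquad Z=W_3,\qquad Z'=W_4.
\end{align}
By \eqref{twodecode} with $\theta=2$, for $m\in\{3,4\}$,
\begin{align}
H_S(X,Y|W_m)\ge H_{S\setminus\{m\}}(A,B_2)\ge\eta+H_{S\setminus\{2,m\}}(A,B_2).
\end{align}
Since $H_S(W_2)=1$, submodularity gives
\begin{align}
H_S(X,Y)&\le1+H_{S\setminus\{2\}}(A,B_1,B_2)\notag\\
&\le1+H_{S\setminus\{2\}}(A,B_1)+H_{S\setminus\{2\}}(A,B_2)-H_{S\setminus\{2\}}(A).
\end{align}
Insert these bounds into \eqref{ZYentropy}, repeat the argument for all $M!$ labelings of the messages, and average. The terms $H_S(X)$ and $H_S(Y)$ average to $h(j+1)$ and $f_1(j+1)$. The terms $H_S(X|W_m)$ and $H_S(Y|W_m)$ average to $h(j)$ and $f_1(j)$. We obtain
\begin{align}
2h(j+1)+2f_1(j+1)+5\eta+5h(j-1)\le3\left(1+2h(j)-f_2(j)\right)+4h(j)+4f_1(j).
\end{align}
By \eqref{twoshannon}, $h(j+1)\ge f_1(j+1)$, $f_2(j)\ge\eta+h(j-1)-f_1(j)$ and $f_1(j)\le h(j)$. Substituting these in turn gives \eqref{ZYstep}.
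\end{Proof}

We can now prove Theorem~\ref{thm:ZY}. By \eqref{twoshannon}, $2h(i+1)\ge\eta+h(i)$ for $i\le M-2$. Since $h(0)=0$, this gives $h(j-1)\ge(1-2^{1-j})\eta$. Also $h(j)\le f_1(j+1)+d_2-\eta$. Therefore \eqref{ZYstep} implies
\begin{align}
13f_1(j+1)+17d_2\ge(33-2^{4-j})\eta-3.
\end{align}
Again by \eqref{twoshannon}, $f_1(i+1)\ge f_1(i)+\eta-d_2$. Hence $d_1\ge f_1(j+1)+(M-j-1)(\eta-d_2)$, and
\begin{align}
13d_1+\left(13(M-j)+4\right)d_2\ge(\Delta_j+3)\eta-3.
\end{align}
Using \eqref{eta} and letting $L\to\infty$, every $\bd\in\cd$ satisfies
\begin{align}\label{ZYregion}
13d_1+\left(13(M-j)+4\right)d_2+(\Delta_j+3)\sum_{n\ge3}d_n\ge\Delta_j.
\end{align}
Taking $\bd=\bt/R$ gives \eqref{ZYbound}.

To prove Corollary~\ref{cor:ZY}, consider the numbers
\begin{align}
(f_1(i),f_2(i))=
\begin{cases}
(1-2^{-i},\ 1-2^{-i}), & 0\le i\le j,\\
(1+(i-j-1)2^{-j},\ 1-2^{-j}), & j\le i\le M,
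\end{cases}
\end{align}
with $f_n\equiv0$ for $n\ge3$, and let $d_n=f_n(M)$. This vector $\bd$ is proportional to $\bt^{(j)}$. The numbers satisfy \eqref{shannon} and $f_n(i)\le d_n$, so \eqref{chain} gives $1/\sum_nd_n\le\bar C(\bt^{(j)})$. The left side of \eqref{ZYregion} at $\bd$ equals $\Delta_j-2^{-j}$. Hence \eqref{ZYbound} gives $C(\bt^{(j)})\le(1-2^{-j}/\Delta_j)/\sum_nd_n$, which proves the corollary.

\section{Achievability Proof}\label{sec:achievability}
In this section, we show that $\bd(\bs)\in\Dlin$ for every $\bs\in\mathcal S$. We begin with the smallest case in which our scheme differs from that of \cite{BU}.

\subsection{Motivating Example: $M=4$ Messages, $N=3$ Databases}
Let $\bs=(0,1,3)$ and $L=12$, and suppose that the user wants $W_1$. The user privately chooses an independent uniformly random invertible matrix for each message. Let $a_i,b_i,c_i,e_i$ denote the symbols of $W_1,W_2,W_3,W_4$ after multiplication by these matrices. The queries are in Table~\ref{tab:example}.

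\begin{table}[h]
\centering
\caption{Queries for $M=4$, $N=3$, $\bs=(0,1,3)$.}
\label{tab:example}
\begin{tabular}{|c|c|c|}
\hline
Database 1 & Database 2 & Database 3\\
\hline
$a_1,\ b_1,\ c_1,\ e_1$ & & \\
\hline
& $a_2+b_1,\ \ b_2+c_2$ & \\
& $a_3+c_1,\ \ b_3+e_2$ & \\
& $a_4+e_1,\ \ c_3+e_3$ & \\
\hline
$a_5+b_2+c_2$ & & \\
$a_6+b_3+e_2$ & & \\
$a_7+c_3+e_3$ & & \\
$b_4+c_4+e_4$ & & \\
\hline
& $a_8+b_4+c_4+e_4$ & $a_9+b_1+c_1+e_1$\\
& & $a_{10}+b_4+c_4+e_4$\\
& & $a_{11}+(b_2+b_3)+c_2+e_2$\\
& & $a_{12}+b_2+(c_2+c_3)+e_3$\\
\hline
\end{tabular}
\end{table}

Without its last two entries, the table is the scheme of \cite{BU}. These two entries use the undesired 2-sums of database 2. Their interference terms are $(b_2+c_2)+(b_3+e_2)$ and $(b_2+c_2)+(c_3+e_3)$, and the user knows both.

Database 3 sees the forms $b_1,b_4,b_2+b_3,b_2$ of $W_2$, which are linearly independent. It likewise sees four independent forms of every other message. Because of the random matrices, its query consists of four 4-sums with uniformly random independent forms, whichever message is wanted. The user obtains $12$ symbols from $8+7+4$ downloads. The rate $\frac{12}{19}$ equals the bound \eqref{BUbound} for $\bn=(2,2,2)$.

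\subsection{Description of the General Scheme}
By grouping symbols, we work over an extension of $\mathbb{F}_q$ with at least $2^M$ elements. This preserves $\mathbb{F}_q$-linearity and all ratios $t_n/L$. The next lemma generalizes the recombination in the example.

\begin{lemma}[Recombining side information]\label{lem:recombine}
Let $1\le i\le j\le M-1$, and let $\sigma$ be a multiple of $M!$. Suppose that the user knows $\sigma$ sums on every $i$-subset of the $M-1$ undesired messages, and that the forms of each message in these sums are linearly independent. Then the user can compute $\sigma\binom{M-2}{i-1}/\binom{M-2}{j-1}$ sums on every $j$-subset, such that the new forms of each message are a basis of the span of its old forms.
\end{lemma}

\begin{Proof}
Divide the sums on each $i$-subset equally among the $\binom{M-1-i}{j-i}$ subsets of size $j$ that contain it. Each $j$-subset $S$ then receives $\sigma/\binom{M-1-i}{j-i}$ blocks, where a block has one sum for every $i$-subset of $S$. Each message in $S$ occurs in exactly $\kappa=\binom{j-1}{i-1}$ of the $\binom ji$ sums of a block.

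Multiply each block by a $\kappa\times\binom ji$ Vandermonde matrix with distinct nodes. Any $\kappa$ columns of this matrix are independent. Hence the $\kappa$ forms of each message in $S$ undergo an invertible transformation, and the result is $\kappa$ sums with support $S$. The count follows from $\binom{M-2}{j-1}\binom{j-1}{i-1}=\binom{M-2}{i-1}\binom{M-1-i}{j-i}$.
\end{Proof}

Fix $\bs\in\mathcal S$. The array $\bx(\bs)$ is rational, so it has a positive multiple $\bx$ whose entries are all multiples of $M!$. Let $L=L(\bx)$. To retrieve $W_\theta$, the user forms the following queries.

\begin{enumerate}
\item \emph{Initialization:} Choose an independent uniformly random invertible $L\times L$ matrix for each message. The entries of the matrix times the message are its \emph{symbols}. A symbol is \emph{fresh} if it has not yet been used at any database.

\item \emph{Undesired sums:} For every $n$ and every non-empty $S\subseteq[M]\setminus\{\theta\}$, request $x_{n,|S|}$ sums with support $S$ from the $n$th database, all made of fresh symbols.

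\item \emph{Preparation of side information:} Fix $n$ with $s_n<M$. The other databases supply $\sigma_{n,i}$ undesired sums on each $i$-subset. Keep those with $i>s_n$ unchanged. For each $i\le s_n$, convert the $i$-sums to $s_n$-sums by Lemma~\ref{lem:recombine}. By \eqref{recursion}, this gives exactly $x_{n,j+1}$ known sums on every $j$-subset of $[M]\setminus\{\theta\}$, for each $j\in[M-1]$.

\item \emph{Desired sums:} Add a fresh symbol of $W_\theta$ to each sum prepared for the $n$th database, and request the results from that database. Also request $x_{n,1}$ fresh symbols of $W_\theta$ by themselves.

\item \emph{Ordering:} List the requests to each database by support, in a fixed order of the subsets of $[M]$. Describe each request by its coefficients in the original message coordinates.
\end{enumerate}

\subsection{Decodability, Privacy, and Calculation of the Achievable Rate}
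\paragraph{Decodability:} Step 2 uses $\sum_n\sum_{k=1}^{M-1}\binom{M-2}{k-1}x_{n,k}\le L$ symbols of each undesired message, so there are enough fresh symbols. Step 4 uses exactly $L(\bx)=L$ symbols of $W_\theta$. The interference in each desired sum is a known linear combination of undesired sums. The user cancels it, recovers all symbols of $W_\theta$, and inverts the matrix.

\paragraph{Privacy:} For every $\theta$, the $n$th database receives $x_{n,|S|}$ sums with support $S$ for each non-empty $S\subseteq[M]$. Its query is therefore determined by $M$ ordered lists of forms, one for each message, whose lengths do not depend on $\theta$.

Each list is linearly independent. For $W_\theta$, it consists of distinct symbols. For an undesired message, it consists of the distinct symbols assigned to this database in step 2, together with independent combinations of symbols assigned to other databases. Multiplying a fixed independent list by a uniformly random invertible matrix gives a uniformly random independent list. The $M$ matrices are independent, so the distribution of the query does not depend on $\theta$. This proves \eqref{privacy}.

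\paragraph{Calculation of the Achievable Rate:} The $n$th database returns $t_n(\bx)$ symbols, so the download vector is $\bd(\bs)$. Larger multiples of $\bx(\bs)$ give $L\to\infty$. By time-sharing, $\Dlin$ contains the right side of \eqref{region}.

\section{Optimality of the Corner Points}
\subsection{Optimality Among Linear Schemes}\label{sec:match}
For every direction of the weight vector, we construct functions for Lemma~\ref{lem:weighted} and a corner point at which the resulting bound is tight. Write $y^+=\max(y,0)$. All intervals in this section are intervals of integers.

\begin{lemma}[Choice of the functions]\label{lem:dual}
Every vector with $N$ positive entries has a positive multiple $\bw$ for which there are $\bs\in\mathcal S$ and $\phi_1,\dots,\phi_N$ with the following properties.
\begin{enumerate}
\item[(a)] The hypotheses of Lemma~\ref{lem:weighted} hold, with equality in \eqref{dual} whenever $k>s_n$.
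\item[(b)] If $1\le s_n\le M-1$, then $\phi_n(j)/j$ is constant on $[1,s_n]$. If $s_n=M$, then $\phi_n\equiv0$.
\end{enumerate}
\end{lemma}

\begin{Proof}
Relabel the databases so that the first weight is smallest. For any positive multiple $\bw$ of the given vector, set $g(M-1)=1$ and define, for $k=M-1,\dots,1$,
\begin{align}
\phi_n(k)&=k\max_{k\le j\le M-1}\frac{(g(j)-w_n)^+}{j},\qquad n\ge2,\label{phidef}\\
\psi(k)&=w_1-\sum_{n\ge2}\phi_n(k),\label{psidef}\\
g(k-1)&=1-\frac{M-k}{k}\,\psi(k).\label{gdef}
\end{align}
Put $\psi(M)=\psi(M-1)$, so that \eqref{gdef} also holds for $k=M$.

\emph{Step 1: the scale.} All these quantities are continuous in the scale of $\bw$. The number $\psi(M-1)=w_1-\sum_{n\ge2}(1-w_n)^+$ increases strictly with the scale, and it is negative for small scales. At the scale where it vanishes, backward induction gives $\psi\equiv0$ and $g\equiv1$. There, some $w_n$ with $n\ge2$ is below $1$, so $g(0)=1>w_1$. At the larger scale where $w_1=1$, backward induction gives $\phi_n\equiv0$ for $n\ge2$ and $\psi\equiv1$, so $g(0)=2-M<w_1$. By the intermediate value theorem, we can fix a scale at which
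\begin{align}\label{scale}
g(0)=w_1,\qquad\psi(M-1)\ge0.
\end{align}

\emph{Step 2: concavity.} We show by backward induction that $g$ is non-decreasing and concave on $[k,M-1]$. This is trivial for $k=M-1$. Assume it for some $k\ge1$, and let $n\ge2$.

If $w_n\ge1$, then $\phi_n=0$ on $[k,M-1]$. Otherwise, put $G=g-w_n$, and let $s$ maximize $G(j)/j$ on $[k,M-1]$. The maximum is positive because $G(M-1)>0$. For $j<M-1$, the inequality $G(j+1)/(j+1)\le G(j)/j$ is equivalent to
\begin{align}\label{intercept}
G(j)-j\left(G(j+1)-G(j)\right)\ge0.
\end{align}
The left side is non-decreasing in $j$ by concavity. If $s<M-1$, then \eqref{intercept} holds at $j=s$, and hence for all $j\ge s$. Therefore
\begin{align}\label{shape}
\phi_n(j)=
\begin{cases}
jG(s)/s, & k\le j\le s,\\
G(j), & s\le j\le M-1.
\end{cases}
\end{align}
This function is non-decreasing, and it is concave by \eqref{intercept} at $j=s$.

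It follows from \eqref{psidef} and \eqref{scale} that $\psi$ is non-negative, non-increasing and convex on $[k,M]$. So is $v(j)=(M-j)/j$. The product $v\psi$ has the same three properties, because
\begin{align}
v(j)\psi(j)-v(j+1)\psi(j+1)=v(j)\left(\psi(j)-\psi(j+1)\right)+\psi(j+1)\left(v(j)-v(j+1)\right)
\end{align}
is non-negative and non-increasing in $j$. By \eqref{gdef}, $g$ is non-decreasing and concave on $[k-1,M-1]$. This completes the induction.

\emph{Step 3: verification.} Put $\phi_1=g-w_1$ and $s_1=0$. For $n\ge2$, put $\phi_n(0)=0$. Let $s_n=M$ if $w_n\ge1$, and otherwise let $s_n$ be the maximizer $s$ of Step 2 for $k=1$. By \eqref{scale} and \eqref{shape}, every $\phi_n$ is concave and non-decreasing on $[0,M-1]$ and vanishes at $0$, and (b) holds.

We have $\sum_n\phi_n(k)=g(k)-\psi(k)$ for $k\in[M-1]$. In particular, $\sum_n\phi_n(M-1)\le1$. We also have $\phi_n(j)\ge g(j)-w_n$ for all $n$ and $0\le j\le M-1$, with equality for $j\ge s_n$. At $j=0$, this uses $g(0)=w_1\le w_n$. Hence the left side of \eqref{dual} is at most
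\begin{align}
k\left(1-g(k-1)+w_n\right)+(M-k)\left(w_n-\psi(k)\right)=Mw_n,
\end{align}
where we used \eqref{gdef}. Equality holds for $k>s_n$, which proves (a).
\end{Proof}

We now complete the proof of Theorem~\ref{thm:linear}. Take $\bw$, $\bs$ and $\phi_n$ from Lemma~\ref{lem:dual}, and let $\bx\ge0$ be any array. Multiply \eqref{dual} by $\binom Mkx_{n,k}/M$ and sum over $n$ and $k$. Using $j\binom{M-1}j=(M-1)\binom{M-2}{j-1}$, we get
\begin{align}\label{slackness}
\sum_nw_nt_n(\bx)\ge L(\bx)+(M-1)\sum_n\sum_{j=1}^{M-1}\frac{\phi_n(j)}{j}\binom{M-2}{j-1}\left(\sigma_{n,j}-x_{n,j+1}\right).
\end{align}

Let $\bx=\bx(\bs)$. Then $x_{n,k}=0$ for $k\le s_n$, so \eqref{slackness} is an equality by (a). Each inner sum also vanishes. If $s_n=M$, this is because $\phi_n\equiv0$. Otherwise, the terms with $j>s_n$ are zero by \eqref{recursion}, and the terms with $j\le s_n$ sum to zero by (b) and the middle case of \eqref{recursion}. Thus $\bw\cdot\bd(\bs)=1$.

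Let $\mathcal P$ denote the right side of \eqref{region}. By Section~\ref{sec:achievability}, $\mathcal P\subseteq\Dlin$, and by Lemma~\ref{lem:weighted}, $\bw\cdot\bd\ge1$ on $\Dlin$. So $\{\bd:\bw\cdot\bd\ge1\}$ is a supporting half-space of $\mathcal P$ that contains $\Dlin$, and we have such a half-space in every positive direction. Any point outside $\mathcal P$ is strictly separated from it by a non-negative weight vector. Since $\mathcal S$ is finite, this vector can be perturbed to a positive one. Hence $\mathcal P$ is the intersection of these half-spaces, and \eqref{region} follows.

It remains to identify the linear program. Each $\bx(\bs)$ satisfies \eqref{LP}. If $\bt/R\in\mathcal P$, then a convex combination of the arrays $R\,\bx(\bs)/L(\bx(\bs))$ is therefore feasible and has value $R$. Conversely, let $\bx$ be feasible with $L(\bx)>0$. The ratios $\phi_n(j)/j$ are non-negative and non-increasing. Summation by parts and \eqref{LP} then show that the double sum in \eqref{slackness} is non-negative. So $\bt/L(\bx)$ lies in all the half-spaces above, and hence in $\mathcal P$. This proves Theorem~\ref{thm:linear}.

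\subsection{Optimality Among All Schemes}\label{sec:exact}
We first prove Corollary~\ref{cor:exact} by checking that every step in the derivation of \eqref{BUbound} is tight. In our scheme, the forms sent to one database are linearly independent. So $Lf_n(j)$ is the number of sums at the $n$th database whose support meets a given $j$-set $S$. In particular, $f_n(M)=d_n$.

For $j\le M-1$, choose $\theta\notin S$, and let $P_j$ be the number of undesired sums, over all databases, that meet $S$. We have the following four facts.
\begin{enumerate}
\item[(i)] $\sum_nf_n(j+1)=1+P_j/L$. Indeed, the sums that meet $S\cup\{\theta\}$ are the $L$ desired sums and these $P_j$ undesired sums.
\item[(ii)] If $s_n\le1$, then $f_n(j)=P_j/L$. Indeed, the side information of this database has the same supports as the undesired sums of all other databases.
\item[(iii)] If $s_n\le M-1$, then $f_n(1)=P_1/L$. Indeed, Lemma~\ref{lem:recombine} preserves the number of sums that contain a given message.
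\item[(iv)] If $s_n\ge M-j$, then $f_n(j)=d_n$. Indeed, every support at this database has more than $M-j$ elements.
\end{enumerate}

Let $\bs$ satisfy \eqref{family}, and let $\bn=(N_1,\dots,N_1,N_2)$. For $i\le M-2$, both inequalities in \eqref{chain} are tight by (i), (ii) and (iv). For $i=M-1$, they are tight by (i), (iii) and (iv). Also $\sum_nf_n(1)=1$ by (i). Hence the corner scheme has rate $\bar C_{\bn}(\bt(\bs))$. Since $\bar C_{\bn}$ is affine, time-sharing extends this equality to the convex hull. For $M=4$, every $\bs\in\mathcal S$ satisfies \eqref{family} after sorting, with $N_1=|\{n:s_n\le1\}|$ and $N_2=|\{n:s_n\le2\}|$. This proves Corollary~\ref{cor:exact}.

For Corollary~\ref{cor:strict}, take $\bs=(0,1,M-1,M,\dots,M)$. By \eqref{recursion}, the non-zero entries of $\bx(\bs)$ are $x_{1,k}=1$ for odd $k$, $x_{2,k}=1$ for even $k$, and $x_{3,M}=2^{M-2}$. Hence $\bt(\bs)=\bt^*$ and $L(\bx(\bs))=3\cdot2^{M-2}$. Corollary~\ref{cor:exact} applies with both $(N_1,N_2)=(2,2)$ and $(N_1,N_2)=(2,3)$, and it gives the stated capacity.

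Suppose that time-sharing among the corner schemes of \cite{BU} reached this rate. A corner scheme used with positive weight would leave databases $4,\dots,N$ idle. It would also attain \eqref{BUbound} for both $\bn=(2,\dots,2)$ and $\bn=(2,\dots,2,3)$. By \eqref{equality},
\begin{align}\label{forced}
f_1(j)=f_2(j)\ \text{ for }j\in[M-1],\qquad f_1(1)=f_3(1)=d_3>0.
\end{align}
In those schemes, too, $Lf_n(j)$ counts the sums that meet a $j$-set. So database 3 returns only $M$-sums, and one of the first two databases, say database 1, has $s_1=0$. By Remark~\ref{rem:BU} and the count in (ii),
\begin{align}
Lf_1(1)=\sum_{i=1}^{M-1}\binom{M-2}{i-1}\sigma_{3,i},\qquad Lf_3(1)=\sigma_{3,1}+\sigma_{3,M-1}.
\end{align}
As $M\ge4$, these are equal only if $\sigma_{3,2}=x_{1,2}+x_{2,2}=0$. Since $x_{1,2}=x_{2,1}$, database 2 then has no 1-sums or 2-sums, so $f_2(M-2)=f_2(M-1)$. But database 1 has 1-sums, so $f_1(M-2)<f_1(M-1)$. This contradicts \eqref{forced} and proves Corollary~\ref{cor:strict}.

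\section{Further Examples}
\subsection{$M=4$ Messages, $N=2$ Databases}
The bounds of \cite{BU} differ exactly on $\frac4{13}<\tau_2<\frac7{15}$. On this interval, apply Lemma~\ref{lem:weighted} with
\begin{align}
\bw=\tfrac1{31}(10,24),\qquad(\phi_1(j))_{j=1}^3=\tfrac1{31}(17,20,21),\qquad(\phi_2(j))_{j=1}^3=\tfrac1{31}(3,6,7).
\end{align}
It gives $10d_1+24d_2\ge31$, which is tight at $\bd(0,1)=(1,\frac78)$ and $\bd(0,2)=(\frac32,\frac23)$. Thus
\begin{align}
\Clin(\tau_2)=\min\left\{\frac{1+3\tau_2}4,\ \frac{2+4\tau_2}7,\ \frac{10+14\tau_2}{31},\ \frac8{15}\right\},\qquad0\le\tau_2\le\tfrac12.
\end{align}
For arbitrary schemes, Theorem~\ref{thm:ZY} with $j=2$ gives $C(\tau_2)\le\frac{13+17\tau_2}{39}$. This is strictly below $\bar C(\tau_2)$ for $\frac{13}{37}<\tau_2<\frac{13}{31}$.

\subsection{$M=4$ Messages, $N=3$ Databases}
Table~\ref{tab:corners} lists, up to reordering, the corner points at which all three databases are active. By Corollary~\ref{cor:exact}, each listed rate is the capacity at its traffic ratios. At $\bs=(0,1,3)$, the corresponding scheme of \cite{BU} has downloads $(8,7,2)$ and $L=10$. The other five corner points coincide with those of \cite{BU}.

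\begin{table}[h]
\centering
\caption{Corner points for $M=4$, $N=3$, scaled to integers.}
\label{tab:corners}
\begin{tabular}{|c|c|c|c|}
\hline
$\bs$ & $(t_1,t_2,t_3)$ & $L$ & $C(\bt(\bs))$\\
\hline
$(0,1,1)$ & $(14,13,13)$ & $27$ & $27/40$\\
$(0,1,2)$ & $(19,17,14)$ & $33$ & $33/50$\\
$(0,1,3)$ & $(8,7,4)$ & $12$ & $12/19$\\
$(0,2,2)$ & $(10,5,5)$ & $12$ & $3/5$\\
$(0,2,3)$ & $(9,4,3)$ & $9$ & $9/16$\\
$(0,3,3)$ & $(4,1,1)$ & $3$ & $1/2$\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}
We determined the linear capacity of PIR under asymmetric traffic constraints for all $M$, $N$ and $\bt$. Our scheme improves the lower bound of \cite{BU} for every $M\ge4$ and $N\ge3$, and it yields new exact values of the unrestricted capacity. A non-Shannon converse improves the upper bound of \cite{BU} for every $M\ge4$ and $N\ge2$.

The remaining question is whether $C(\bt)=\Clin(\bt)$ everywhere. Our Krylov argument uses linearity in an essential way, and non-linear coding is known to help with the storage cost of PIR \cite{MultiroundPIR}. The smallest open case is whether every scheme for $M=4$, $N=2$ satisfies $10d_1+24d_2\ge31$.

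\end{document}
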